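\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large A SHARP WINDOW OF INTERMITTENT CHAOS IN \\~\\
THE RESIDUAL GAS MODEL OF A SPARK IGNITION ENGINE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that residual gases make combustion chaotic in the noisy engine model of Daw and coworkers, and we find when this happens near the lean limit. The results hold for every residual fraction, as the width $w$ of the efficiency curve tends to zero. For bounded fuel noise of order $w\ln(1/w)$, the largest Lyapunov exponent is positive if and only if the richest supplied mixture lies in an explicit window. There it is asymptotic to an identified constant times $\ln\ln(1/w)/\ln(1/w)$. We also obtain the thresholds for truncated Gaussian noise, the limit law of the runs of weak cycles, and chaotic attractors without noise. Runs of weak cycles ended by a jump are not sufficient evidence of chaos: if a fixed share of the jumps burn efficiently, the exponent is negative.
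\end{abstract}

\section{Introduction}

Whether cycle-to-cycle variations of combustion are chaotic is an old question [Daily 1988, Foakes \& Pollard 1993]. Wendeker {\em et al.} [2004] examined 200 cycles of cylinder pressure and found runs of weak cycles ended by a sudden jump. From the reconstructed attractor and recurrence plots they inferred intermittent chaos, which they attributed to residual gases. They could not exclude random disturbances.

The standard description of this mechanism is the noisy map of Daw {\em et al.} [1996 and 1998]. Deterministic coupling of cycles is now well documented [Finney {\em et al.} 2015, Stiffler {\em et al.} 2021]. However, such coupling need not give sensitivity to initial conditions, and simulations depend on the model used [Curto-Risso {\em et al.} 2010]. Litak {\em et al.} [2005] found no chaos with a step-like combustion curve, and suggested that an exponential edge of the curve is what produces it. This evidence is experimental or numerical. We know of no earlier proof of a positive Lyapunov exponent for the residual gas map. In the present note we give one, together with the size of the exponent and the boundaries of the chaotic region.

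We take the model with a constant supply of fresh air and a random supply of fuel. Let $a_n$ and $m_n$ be the amounts of air and fuel in cycle $n$, with fuel measured by the air needed to burn it. Then $\phi_n=m_n/a_n$ is the equivalence ratio, $q_n=m_nC(\phi_n)$ is the burned fuel, and
\begin{equation}\label{model}
m_{n+1}=F(m_n-q_n)+(1-F)\zeta_{n+1},\qquad
a_{n+1}=F(a_n-q_n)+1-F.
\end{equation}
Here $F\in(0,1)$ is the residual fraction. The supplied ratios $\zeta_n\in[\zeta_-,\zeta_+]\subset(0,1)$ are independent and identically distributed. The combustion efficiency is
\[
C(\phi)=c\,s(t),\qquad s(t)=\frac1{1+e^{-t}},\qquad t=\frac{\phi-\phi_m}{w},
\]
with $0<c\le1$ and lean limit $\phi_m\in(0,1)$.

The compact set $1-F\le a\le1$, $(1-F)\zeta_-\le m\le\zeta_+a$ is invariant, so the Markov chain (\ref{model}) has an ergodic stationary law on it. We call the corresponding process a {\em regime}. We denote by $\lambda$ its largest Lyapunov exponent, which measures the separation of nearby states under the same fuel supply. Our results hold for every regime.

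We fix $F,c,\phi_m$, let $w\to0$, and put
\[
\ell=\ln\frac1F,\quad U=\ln\frac1w,\quad L=\ln U,\quad
\delta=wU,\quad \phi_*=\phi_m-\delta .
\]
The simplest case of the main result is the following. Let $\zeta=\phi_*+\delta(\alpha+\beta\xi)$, where $\alpha$ and $\beta>0$ are fixed and $\xi$ is uniform on $[-1,1]$. Then, for all small $w$,
\begin{equation}\label{window}
\lambda>0\quad\Longleftrightarrow\quad
\phi_m-\delta<\zeta_+\le\phi_m+\frac{F}{1-F}\,\delta ,
\end{equation}
where $\zeta_+=\phi_*+\delta(\alpha+\beta)$. Outside this window $\lambda<0$.

We use noise to control visits to critical points, as did Lian \& Stenlund [2012] and Blumenthal {\em et al.} [2017]. Their maps expand on most of the phase space, whereas (\ref{model}) will be seen to contract in all but a vanishing fraction of cycles. Stretching by a kick followed by a long relaxation is familiar from Wang \& Young [2003]. Repeated noise-induced changes of the sign of $\lambda$ were established for another map, with computer assistance, by Chihara {\em et al.} [2022].

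\section{Nonlinear Analysis of the Residual Gas Map}

We describe the supply by $\eta_n=(1-F)(\zeta_n-\phi_*)/\delta$. Its law may depend on $w$. In Secs.~2 and 3 we assume:
\begin{quote}
(N) $|\eta|\le M$ for a constant $M\ge1$; $\eta$ has a density of total variation $\rho=o(U/L)$ on $\mathbb R$; and $\eta$ converges in law to some $\tilde\eta$.
\end{quote}
In particular, the density is at most $\rho$. The limit $\tilde\eta$ may be a constant.

Suppose that $\Prob(\tilde\eta>0)>0$. Take independent copies $\tilde\eta_n$, $n\in\mathbb Z$, and an independent $\theta$ uniform on $[0,1)$. Define
\begin{equation}\label{limit}
\tilde Z_n=\sum_{j\ge0}F^j\tilde\eta_{n-j},\qquad
\tilde X_n=\tilde Z_n-F^{n+\theta}.
\end{equation}
The sequence $\tilde Z_n$ is bounded, ergodic, and positive with positive probability. Hence $\tilde X_n$ almost surely has a first positive term. We call this term $x$ and write $\bar x=\E x>0$.

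\begin{theorem}
Assume (N).
\begin{enumerate}
\item[(a)] If $\Prob(\tilde\eta>0)>0$ and $\E(\eta-1)_+=o(L/U)$, then
\begin{equation}\label{main}
\lambda=(1+o(1))\,\frac{\ln(1/F)}{\bar x}\,\frac{\ln\ln(1/w)}{\ln(1/w)} .
\end{equation}
\item[(b)] If $\Prob(\tilde\eta>0)>0$ and $(U/L)\,\Prob(\eta>1+\eps)\to\infty$ for some $\eps>0$, then $\lambda<0$ for small $w$.
\item[(c)] If $\Prob(\eta>-\eps)=o(1/L)$ for some $\eps>0$, then $\lambda<0$ for small $w$.
\end{enumerate}
\end{theorem}

The proof is completed in Sec.~3. Throughout, $w$ is small, and $k,K$ denote positive constants independent of $w$ and of the regime. We write $\asymp$ for equality up to such constants.

Our first step is to make the map triangular. With $y=1-a$ and $z=m+y$, Eq.~(\ref{model}) becomes
\[
z_{n+1}=Fz_n+(1-F)\zeta_{n+1},\qquad y_{n+1}=F(y_n+q_n).
\]
Since $\phi=(z-y)/(1-y)$, the diagonal entries of the Jacobian are $F$ and
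\[
D=F(1-C-H),\qquad H=\phi(1-\phi)\,C'(\phi).
\]
The exponents of an ergodic product of bounded triangular matrices are the mean logarithms of the moduli of the diagonal entries [Arnold 1998]. Thus $\lambda=\max(-\ell,\Lambda)$, where $\Lambda=\E\ln|D|$ is finite by Lemma 1 below.

Next we rescale:
\[
Z=\frac{z-\phi_*}{\delta},\quad Y=\frac{(1-\phi_*)y}{\delta},\quad
Q=\frac{(1-\phi_*)q}{\delta},\quad X=Z-Y=\frac{a(\phi-\phi_*)}{\delta}.
\]
Then $t=U(X/a-1)$ and, without approximation,
\begin{equation}\label{scaled}
\begin{gathered}
Z_{n+1}=FZ_n+\eta_{n+1},\qquad Y_{n+1}=F(Y_n+Q_n),\\
X_{n+1}=F(X_n-Q_n)+\eta_{n+1}.
\end{gathered}
\end{equation}
In a regime $|Z|\le B:=M/(1-F)$ and $0\le Y\le1/w$. Moreover $\phi$ stays in a fixed compact part of $(0,1)$, and $t\le KU$. From $s=e^t(1-s)$ we get
\[
Q=c(1-\phi_*)m(1-s)\,e^{UX/a}/U,\qquad
H=c\,\phi(1-\phi)(1-s)^2e^{UX/a}.
\]

Put $\kappa=2L/U$. We call a cycle {\em weak} if $X\le0$, {\em intermediate} if $0<X\le\kappa$, and a {\em burst} if $X>\kappa$. In a weak cycle
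\begin{equation}\label{weak}
Q\le e^{UX}/U,\qquad H\le e^{UX}/4,\qquad C\le w .
\end{equation}
If $X>0$, then $Y\le B$, so $a=1-O(\delta)$ and $t=U(X-1)+o(1)$. Put $b=c\phi_m(1-\phi_m)$ and note that $\ln(1-s)=-t_+ +O(1)$. We obtain, uniformly for $X>0$,
\begin{equation}\label{strong}
\begin{gathered}
Q=(b+o(1))(1-s)\frac{e^{UX}}U\asymp\frac{e^{U\min(X,1)}}U,\\
H=(1+o(1))(1-s)\,UQ .
\end{gathered}
\end{equation}
In particular, $Q\ge kU$ in a burst. Hence $X-Q\le\kappa$ in every cycle.

Bursts are rare, so errors must be compared with their frequency $\nu=\Prob(X>\kappa)$. For this purpose we introduce $A=\E[1/(1+Y)]>0$, which satisfies $\Prob(Y\le r)\le(1+r)A$. Note that $Y_n$ and $a_n$ are determined by the earlier cycles. They are therefore independent of $\eta_n$, and the conditional density of $X_n$ is a translate of that of $\eta$. As $X\ge-1$ requires $Y\le B+1$,
\begin{equation}\label{local}
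\Prob(X\in I)\le K\rho\,|I|\,A\quad\mbox{for intervals } I\subset[-1,\infty).
\end{equation}
This is $o(A)$ when $|I|=O(L/U)$. Thus $\Prob(X>0)=\nu+o(A)$.

\begin{lemma}
The exponent satisfies
\begin{equation}\label{balance}
L\nu-\E t_+-KA\ \le\ \Lambda\ \le\ (L+K)\,\Prob(X>0)-\frac{\E t_+}{B}-kA .
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\ln[H/(1-C)]$ and $R=-\ln(1-e^{-|h|})\ge0$. Then
$\ln|D|=\ln[F\max(1-C,H)]-R$. By stationarity of $\ln(1+Y_n)$,
\[
\Lambda=\E\psi-\E R,\qquad
\psi=\ln\max(1-C,H)-\ln\Big(1+\frac{F^{-1}-1+Q}{1+Y}\Big).
\]

We first show that $\E R\le KA$. The quantity $h$ depends on $t$ alone, and
\[
\frac{dh}{dt}=1-2s+\frac{cs(1-s)}{1-cs}+O(w).
\]
This derivative exceeds $1/2$ for $t\le-U/2$. If $c<1$, it is below $-1/2$ for $t\ge U/2$. Since $R$ is an integrable function of $h$, these pieces give a bounded contribution to $\int R\,dt$. The rest of the range of $t$ has length $O(U)$, and there $h\ge U/2-K$. (For $c=1$ use $e^h=\phi(1-\phi)s/w$.) Hence $\int R\,dt\le K$. The conditional density of $t$ is at most $\rho/U\le1$, so
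\[
\E[R;\,X\ge-1]\le K\,\Prob(Y\le B+1)\le KA .
\]
For $X<-1$, Eq.~(\ref{weak}) gives $R\le w\le2/(1+Y)$. This proves the claim.

It remains to estimate $\psi$. In a weak cycle the maximum equals $1-C$, and (\ref{weak}) gives
\[
-K/(1+Y)\le\psi\le-k/(1+Y).
\]
For $X>0$ we have $\psi=\ln\max(1-C,H)-\ln(1+Q)+O(1)$. In an intermediate cycle $\max(1-C,H)\asymp1+UQ$, so $-K\le\psi\le L+K$. In a burst, Eq.~(\ref{strong}) gives
\[
\ln\frac HQ=L-t_++O(1),\qquad
\ln\frac{1-C}Q\le L-U\min(X,1)+K .
\]
Since $U\min(X,1)\ge UX/B\ge t_+/B$, a burst has
\[
L-t_+-K\le\psi\le L-t_+/B+K .
\]
We now add the three cases, noting that $t>0$ only in bursts and that $\Prob(X>0)\le KA$.
\end{proof}

Thus a burst, together with the recovery after it, stretches perturbations by a factor of order $U$. The term $t_+$ is the loss suffered when the burst passes the middle of the efficiency curve.

\section{Intermittent Bursts and the Window of Chaos}

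We write $\hat\Prob$ and $\hat\E$ for conditioning on a burst in cycle $0$.

\begin{lemma}
If $\Prob(\tilde\eta>0)>0$, then $A\le K\nu$ and
\begin{equation}\label{rate}
\ell=\nu U\big(\hat\E\min(X_0,1)+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g(Y)=\min(1,B/Y)\ge1/(1+Y)$ and $F_1=(1+F)/2$. If $Y_0>B/F$, the cycle is weak and $B<Y_1\le F_1Y_0$, so $g(Y_1)\ge g(Y_0)/F_1$. Stationarity gives $F_1\E g\ge\E g-\Prob(Y\le B/F)$. Therefore $A\le K\Prob(Y\le B/F)$.

Choose $d,p>0$ with $\Prob(\eta>d)\ge p$ for small $w$, and $J$ with $F^J(B+B/F)<d/2$. Suppose that $Y_0\le B/F$ and $\eta_1,\dots,\eta_J>d$. If cycles $0,\dots,J-1$ are weak, then (\ref{scaled}) and (\ref{weak}) give $X_J\ge-d/2+d-1/U>0$. Hence
\[
p^J\,\Prob(Y\le B/F)\le(J+1)\,\Prob(X>0)=(J+1)(\nu+o(A)).
\]
It follows that $A\le K\nu$.

Finally, stationarity of $\ln(1+Y_n)$ means that
\[
\ell=\E\ln\Big(1+\frac{F^{-1}-1+Q}{1+Y}\Big).
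\]
The logarithm is $O(1/(1+Y))$ in weak cycles, $O(L)$ in intermediate ones, and $U\min(X,1)+O(L)$ in bursts. This gives (\ref{rate}).
\end{proof}

The next lemma describes the passage from one burst to another. Let $T$ be the time of the first burst after cycle $0$.

\begin{lemma}
Suppose that $\Prob(\tilde\eta>0)>0$ and that $\hat\Prob(t_0>-L)\to0$ along a sequence of regimes with $w\to0$. Then, along this sequence:
\begin{enumerate}
\item[(i)] under $\hat\Prob$, the values of $X$ in any fixed number of successive bursts converge in law to independent copies of $x$;
\item[(ii)] $T-\ell^{-1}\ln Q_0$ is bounded in $\hat\Prob$-probability;
\item[(iii)] for each $\eps>0$ there is $k>0$ such that eventually $\Prob(-\eps<X\le0)\ge k\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a burst in cycle $0$, write $Y_1=F^{1-N+\theta_w}$ with $N$ an integer and $\theta_w\in[0,1)$. Since $Y_0\le B$ and $Q_0\ge kU$, we have $N=\ell^{-1}\ln Q_0+O(1)$, which tends to infinity uniformly.

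{\em The phase $\theta_w$ becomes uniform.} When $t_0\le-L$, Eq.~(\ref{strong}) gives
\[
\theta_w=-\ell^{-1}\big(UX_0+\ln(Fb/U)\big)+o(1)\pmod 1 .
\]
Let $j\ne0$ be an integer, $I$ an interval, and $S$ an event determined before cycle $0$. Integration by parts against the conditional density of $X_0$ yields
\[
\big|\E\big[e^{2\pi ijUX_0/\ell};\,S,\ X_0\in I,\ X_0>\kappa\big]\big|
\le\frac{K\rho}U\,\Prob(Y_0\le B)=o(\nu),
\]
by Lemma 2. So under $\hat\Prob$ the phase is asymptotically uniform, and asymptotically independent of $X_0$ and of the values in any fixed number of earlier bursts.

{\em The recovery follows (\ref{limit}).} Fix $J$ with $F^{1-J}>B$. Since $Y_n\ge F^{n-N+\theta_w}$, all cycles with $1\le n\le N-J$ are weak. As long as cycles $1,\dots,n-1$ are weak, (\ref{scaled}) and (\ref{weak}) give
\begin{equation}\label{recover}
X_n=Z_n-F^{n-N+\theta_w}+O(1/U).
\end{equation}
The pair $(N,\theta_w)$ is determined by the history up to cycle $0$, and $\eta_1,\eta_2,\dots$ are independent of that history. The contribution of $Z_0$ to $Z_{N+j}$, $|j|\le J$, is $O(F^{N-J})$. Hence the conditional law of $(Z_{N+j})_{|j|\le J}$ converges to that of $(\tilde Z_j)_{|j|\le J}$, uniformly in the history.

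Consequently $(Z_{N+j}-F^{j+\theta_w})_{|j|\le J}$ converges in law to $(\tilde X_j)_{|j|\le J}$, and is asymptotically independent of the burst values considered above. No $\tilde X_j$ has an atom, because $\theta$ has none. We apply (\ref{recover}) and then let $J\to\infty$. The first cycle after $0$ that is not weak occurs at a distance from $N$ which is bounded in probability, and its value of $X$ converges in law to $x$. As $x>0$ and $\kappa\to0$, this cycle is a burst with probability tending to one. This proves (ii). The law $\hat\Prob$ is invariant under the shift to the next burst, so (i) follows by induction on the number of bursts.

For (iii), take $d>0$ in the support of $\tilde\eta$ and put $d_1=d/(1-F)$. Choose $n$ and an interval of values of $\theta$ on which
\[
-2\eps/3<d_1-F^{n+\theta}<-\eps/3 .
\]
Take $J>|n|$ as above. With positive probability $|\tilde Z_j-d_1|<\eps/3$ for all $|j|\le J$, since it suffices that a long finite block of the $\tilde\eta_j$ be close to $d$. Then $\tilde X_j<0$ for all $j\le n$, and $\tilde X_n>-\eps$. By the convergence just proved, a fraction at least $k$ of the intervals between bursts contain a cycle with $-\eps<X\le0$. The ergodic theorem gives (iii).
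\end{proof}

\begin{proof}[Proof of Theorem 1]
(a) By (N) and Markov's inequality,
\[
\Prob(\eta>1-2\kappa)\le3\rho\kappa+\E(\eta-1)_+/\kappa=o(1).
\]
We always have $X_n\le\kappa+\eta_n$. If $t_n>-L$, then $X_n>0$, so $Y_n\le B$ and $t_n\le U(\eta_n-1)+3L$. In particular, $\eta_n>1-2\kappa$. Independence of $\eta_n$ and $Y_n$, with Lemma 2, gives $\Prob(t>-L)=o(\nu)$ and
\[
\E t_+\le K\nu\big[U\,\E(\eta-1)_++3L\,\Prob(\eta>1-2\kappa)\big]=o(L\nu).
\]
Now (\ref{balance}) yields $\Lambda=(1+o(1))L\nu$. We have $\tilde\eta\le1$ and $\tilde X_n=F\tilde X_{n-1}+\tilde\eta_n$, so $x\le1$. Lemma 3(i) and (\ref{rate}) therefore give $\nu=(1+o(1))\ell/(\bar xU)$, which proves (\ref{main}).

(b) Suppose that $\Lambda\ge0$ along a sequence $w\to0$. Lemmas 1 and 2 give
\begin{equation}\label{loss}
\E t_+\le KL\nu .
\end{equation}
For fixed $r>0$ it follows that $\hat\Prob(t_0>rL)\le K/r$. By (\ref{local}) and Lemma 2, $\hat\Prob(-L<t_0\le rL)\to0$. As $r$ is arbitrary,
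\begin{equation}\label{unsat}
\hat\Prob(t_0>-L)\to0 .
\end{equation}
Lemma 3(iii) now gives $\Prob(-\eps/2<X\le0)\ge k\nu$. If such a cycle is followed by $\eta>1+\eps$, the next one has $X\ge1+\eps/3$ and hence $t\ge\eps U/3$. So $\E t_+\ge k\nu U\,\Prob(\eta>1+\eps)$, contradicting (\ref{loss}).

(c) Choose $J$ with $F^JB<\eps$. Since $X_n\le FX_{n-1}+\eta_n$, the event $X_n>0$ requires $\eta_{n-j}>-\eps$ for some $0\le j<J$. It also requires $Y_{n-j}\le F^{-j}Y_n\le F^{-J}B$. By independence, $\Prob(X>0)\le KA\,\Prob(\eta>-\eps)=o(A/L)$. The upper bound in (\ref{balance}) is then negative.
\end{proof}

We now apply the theorem to supplies centred at $\phi_*+\alpha\delta$, with $\alpha$ fixed.

{\em Bounded noise.} In the setting of (\ref{window}), the largest value of $\eta$ is $(1-F)(\alpha+\beta)$. Part (a) applies if this number lies in $(0,1]$, and part (b) if it exceeds $1$. If it is at most $0$, every cycle is weak, so $|D|\le F$ and $\lambda=-\ell$. This proves (\ref{window}), including its endpoints. For $\alpha<0$, increasing the noise first creates chaos and then destroys it.

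{\em Gaussian noise.} Take standard deviation $\gamma\delta/\sqrt{2L}$, with $\gamma>0$ fixed. Some truncation is needed to keep $\zeta$ in $(0,1)$; we condition on $|\eta|\le M$, for any fixed $M>1+|\alpha|$. For $(1-F)\alpha<u<M$,
\[
\Prob(\eta>u)=U^{-(u/(1-F)-\alpha)^2/\gamma^2+o(1)} .
\]
Hence (a) applies in the triangle $\alpha>0$, $\alpha+\gamma<1/(1-F)$. By (b) and (c), $\lambda<0$ if $\alpha>0$ and $\alpha+\gamma>1/(1-F)$, or if $\alpha<0$.

{\em Weak noise.} Suppose that (a) holds with a constant limit $\tilde\eta=(1-F)\alpha$. This covers the Gaussian triangle. For $0<\alpha<1/(1-F)$ it also covers uniform noise of any amplitude $\sigma$ with $wL\ll\sigma\ll\delta$. Then $\tilde Z_n=\alpha$, and $x$ has the law of $\alpha(1-F^\theta)$. Its density is $1/[\ell(\alpha-x)]$ on $0<x<(1-F)\alpha$, and
\[
\lambda=(1+o(1))\,\frac{\ell^2}{\alpha(\ell-1+F)}\,\frac LU .
\]
To leading order this exponent does not depend on the noise.

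The same estimates describe the intermittency itself.

\begin{theorem}
Assume (N) and $\Prob(\tilde\eta>0)>0$.
\begin{enumerate}
\item[(i)] Whatever the sign of $\lambda$, bursts have positive frequency for small $w$, and each is followed by at least $L/\ell-K$ weak cycles.
\item[(ii)] Suppose that $\lambda\ge0$ along a sequence $w\to0$. Then the share of bursts with efficiency above $c/U$ tends to zero. The difference $T-\ell^{-1}\ln(q_0/\delta)$ is bounded in $\hat\Prob$-probability. Successive times between bursts, multiplied by $\ell/U$, converge in law to independent copies of $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma 2 gives $\nu\ge kA>0$. After a burst in cycle $0$ we have $Y_n\ge kUF^n$, and a cycle with $Y>B$ is weak. This proves (i). The derivation of (\ref{unsat}) used only $\Lambda\ge0$ and $\Prob(\tilde\eta>0)>0$. Since $C\le ce^t$, it gives the first claim of (ii). The others follow from Lemma 3, because $\ln Q_0=UX_0+O(L)$ when $t_0\le-L$.
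\end{proof}

This intermittency differs from that of Pomeau \& Manneville [1980], where laminar phases are slow passages near an almost neutral orbit. Here every weak cycle has $0<D\le F$. A laminar phase lasts as long as it takes to wash out the gas left by the preceding burst.

\section{Chaos without Noise}

Noise is not needed to produce chaos. Let $\zeta=\phi_*+\alpha\delta$ be constant. The line $Z=\alpha$ attracts all orbits, and on it the dynamics is
\[
f_\alpha(X)=F(X-Q)+(1-F)\alpha,\qquad f_\alpha'=F(1-G),\quad G=C+H .
\]

\begin{theorem}
Let $I\subset(0,1/(1-F))$ be an open interval. For all small $w$ there is a set of $\alpha\in I$ of positive Lebesgue measure for which $f_\alpha$ has an absolutely continuous invariant probability with positive Lyapunov exponent.
\end{theorem}

We use the theorem of Jakobson [1981] in the following form, a case of the main theorem of Gao \& Shen [2014]. Let $f_\alpha$ be a $C^3$ family of maps of a compact interval with one critical point, interior and nondegenerate. Suppose that $f=f_{\alpha_0}$ has no attracting or neutral periodic orbit, and that its critical orbit $v_0,v_1,\dots$ satisfies
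\begin{equation}\label{GS}
\sum_{n\ge0}\frac1{|(f^n)'(v_1)|}<\infty,\qquad
\sum_{n\ge0}\frac{\partial_\alpha f_\alpha(v_n)|_{\alpha_0}}{(f^n)'(v_1)}\ne0 .
\end{equation}
Then $\alpha_0$ is a density point of parameters for which the derivative along the orbit of the critical value grows exponentially. For a unimodal map with negative Schwarzian derivative, such growth gives an absolutely continuous invariant probability with positive exponent [Nowicki \& van Strien 1991, Keller 1990].

\begin{proof}
Shrink $I$ to a compact interval for which there is an $r$ with
\[
(1-F)\max I<r<\min(1,\min I).
\]
Put $W=[-e^{Ur},r]$. On $W$ we have $a=1-o(1)$ and $s=o(1)$. Estimates (\ref{weak}) and (\ref{strong}) remain valid, and show that $f_\alpha(W)\subset W$.

{\em Shape of the map.} On $W$ the first two derivatives of $\ln G$ with respect to $t$ are $1+o(1)$ and $o(1)$. Since $a=1-\delta(\alpha-X)/(1-\phi_*)$, those of $t$ with respect to $X$ are $U(1+o(1))$ and $o(1)$. Thus $G'=(1+o(1))UG$ and $G''=(1+o(1))U^2G$. The Schwarzian derivative is therefore
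\[
\frac{G''(G-1)-\frac32G'^2}{(1-G)^2}<0 .
\]
The only critical point is a nondegenerate maximum $v_0$, at which $G=1$. By (\ref{weak}) and (\ref{strong}), $0<v_0=O(1/U)$, and
\begin{equation}\label{crit}
v_1=(1-F)\alpha+O(1/U),\qquad \ln(\alpha-v_2)=U(1-F)\alpha+O(L).
\end{equation}
At fixed $X$ we have $\partial_\alpha a=O(\delta)$, so $|\partial_\alpha Q|\le K\delta(1+U|X|)Q$. This is $o(1)$ on $W$, because $r<1$. Hence $\partial_\alpha f_\alpha=1-F+o(1)$ uniformly.

{\em Choice of the parameter.} The unique fixed point $p_0$ solves $FQ(p_0)=(1-F)(\alpha-p_0)$. So $0<p_0<\kappa$, $Q(p_0)\asymp1$ and $-f_\alpha'(p_0)\asymp U$. Let $p_1,p_2,\dots$ be its successive preimages under the increasing branch $X\le0$. From $\alpha-p_{i-1}=F(\alpha-p_i+Q(p_i))$ and (\ref{weak}),
\[
\alpha-p_i=F^{-i}(\alpha+o(1))\quad\mbox{uniformly in } i .
\]
Let $\bar\alpha$ be the midpoint of $I$ and $j=\lfloor U(1-F)\bar\alpha/\ell\rfloor$. The points $p_1,\dots,p_j$ exist in $W$, lie below $-k$, and are continuous in $\alpha$. By (\ref{crit}), $v_2-p_j$ has opposite signs at the ends of $I$. Hence $v_2=p_j$ at an interior parameter $\alpha_0$, and the critical orbit lands on the repelling point $p_0$.

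{\em The hypotheses at $\alpha_0$.} Since $f(X)>X$ for $X<p_0$ and $f$ decreases on $[p_0,v_1]$, all periodic orbits lie in the invariant interval $[v_2,v_1]$. By Singer's theorem, an attracting or neutral one would attract the critical point or an endpoint of this interval [de Melo \& van Strien 1993]. These three points land on $p_0$, so there is no such orbit.

Next, $|f'(v_1)|\asymp UQ(v_1)\asymp UF^{-j}$. At the $j=O(U)$ points $p_j,\dots,p_1$ we have $f'=F(1-O(e^{-kU}))$. Therefore $|(f^n)'(v_1)|\asymp UF^{n-j}$ for $1\le n\le j+1$, and each later step multiplies this by at least $kU$. The terms with $n\ge1$ contribute $O(1/U)$ to both sums in (\ref{GS}). The first sum is thus finite, and the second equals $1-F+o(1)\ne0$.
\end{proof}

\section{Conclusions and Final Remarks}

We have shown that residual gases can produce intermittent chaos, as Wendeker {\em et al.} [2004] proposed, and that they do so for every residual fraction when the efficiency curve is steep enough. The stretching comes from the exponential edge of the curve, in agreement with the suggestion of Litak {\em et al.} [2005]. Equation (\ref{window}) locates the chaotic region for bounded noise, and Eq.~(\ref{main}) gives the exponent.

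Theorem 2 also limits what can be read from a pressure record. Long runs of weak cycles ended by a jump occur with both signs of $\lambda$. In the chaotic window nearly all jumps are partial burns. If a fixed share of them reach, say, half of the maximal efficiency, then $\lambda<0$ for small $w$. The model further predicts that the length of a run grows with the logarithm of the preceding heat release, with slope $1/\ln(1/F)$.

These are results about the model (\ref{model}), with a supply within $O(\delta)$ of the lean limit. They are asymptotic, $L$ grows very slowly, and we give no numerical bound on how small $w$ must be. They therefore do not decide whether a particular measured engine is chaotic. That would require its efficiency curve and noise level, together with estimates at a fixed value of $w$.

\section*{References}
{\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

Arnold, L. [1998] {\em Random Dynamical Systems} (Springer, Berlin).

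Blumenthal, A., Xue, J., Young, L.-S. [2017] ``Lyapunov exponents for random perturbations of some area-preserving maps including the standard map'', {\em Ann. Math.} {\bf 185}, 285--310.

Chihara, T., Sato, Y., Nisoli, I., Galatolo, S. [2022] ``Existence of multiple noise-induced transitions in Lasota--Mackey maps'', {\em Chaos} {\bf 32}, 013117; arXiv:2102.11715.

Curto-Risso, P.L., Medina, A., Calvo Hern\'andez, A., Guzm\'an-Vargas, L., Angulo-Brown, F. [2010] ``On cycle-to-cycle heat release variations in a simulated spark ignition heat engine'', arXiv:1005.5410.

Daily, J.W. [1988] ``Cycle-to-cycle variations: a chaotic process?'', {\em Combust. Sci. Technol.} {\bf 57}, 149--162.

Daw, C.S., Finney, C.E.A., Green Jr., J.B., Kennel, M.B., Thomas, J.F., Connolly, F.T. [1996] ``A simple model for cyclic variations in a spark-ignition engine'', {\em SAE Paper} 962086.

Daw, C.S., Kennel, M.B., Finney, C.E.A., Connolly, F.T. [1998] ``Observing and modeling nonlinear dynamics in an internal combustion engine'', {\em Phys. Rev.} {\bf E 57}, 2811--2819.

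de Melo, W., van Strien, S. [1993] {\em One-Dimensional Dynamics} (Springer, Berlin).

Finney, C.E.A., Kaul, B.C., Daw, C.S., Wagner, R.M., Edwards, K.D., Green Jr., J.B. [2015] ``A review of deterministic effects in cyclic variability of internal combustion engines'', {\em Int. J. Engine Res.} {\bf 16}, 366--378.

Foakes, A.P., Pollard, D.G. [1993] ``Investigation of a chaotic mechanism for cycle-to-cycle variations'', {\em Combust. Sci. Technol.} {\bf 90}, 281--287.

Gao, B., Shen, W. [2014] ``Summability implies Collet--Eckmann almost surely'', {\em Ergod. Th. Dynam. Sys.} {\bf 34}, 1184--1209; arXiv:1111.3720.

Jakobson, M.V. [1981] ``Absolutely continuous invariant measures for one-parameter families of one-dimensional maps'', {\em Commun. Math. Phys.} {\bf 81}, 39--88.

Keller, G. [1990] ``Exponents, attractors and Hopf decompositions for interval maps'', {\em Ergod. Th. Dynam. Sys.} {\bf 10}, 717--744.

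Lian, Z., Stenlund, M. [2012] ``Positive Lyapunov exponent by a random perturbation'', {\em Dyn. Syst.} {\bf 27}, 239--252.

Litak, G., Wendeker, M., Krupa, M., Czarnigowski, J. [2005] ``A numerical study of a simple stochastic/deterministic model of cycle-to-cycle combustion fluctuations in spark ignition engines'', {\em J. Vib. Control} {\bf 11}, 371--379; nlin/0405054.

Nowicki, T., van Strien, S. [1991] ``Invariant measures exist under a summability condition for unimodal maps'', {\em Invent. Math.} {\bf 105}, 123--136.

Pomeau, Y., Manneville, P. [1980] ``Intermittent transition to turbulence in dissipative dynamical systems'', {\em Commun. Math. Phys.} {\bf 74}, 189--197.

Stiffler, R., Kaul, B.C., Drallmeier, J. [2021] ``Cyclic dynamics of misfires and partial burns in a dilute spark-ignition engine'', {\em Proc. Inst. Mech. Eng.} {\bf D 235}, 333--345.

Wang, Q., Young, L.-S. [2003] ``Strange attractors in periodically-kicked limit cycles and Hopf bifurcations'', {\em Commun. Math. Phys.} {\bf 240}, 509--529.

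Wendeker, M., Litak, G., Czarnigowski, J., Szabelski, K. [2004] ``Nonperiodic oscillations of pressure in a spark ignition combustion engine'', {\em Int. J. Bifurcation and Chaos} {\bf 14}, 1801--1806; nlin/0302046.
\par}

\end{document}
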